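\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\Rm}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\m}{\mathfrak m}
\newcommand{\mM}{\mathfrak M}
\newcommand{\mB}{\mathcal B}
\newcommand{\mH}{\mathcal H}
\newcommand{\mI}{\mathcal I}
\newcommand{\bs}{\mathbf s}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Convergence to Stratonovich SPDEs without diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A parabolic operator $\partial_t+P(x,D)$ is perturbed by a large Gaussian
potential with short correlation length. Bal proved that, if the order of $P$
exceeds the dimension, the solution converges to that of a Stratonovich equation
driven by spatial white noise. His proof estimates the Wick pairings of the
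Duhamel series one at a time.

We give a proof in which no pairing is estimated. One Gaussian integration by
parts shows that the potential, placed between two copies of the free semigroup,
is a bounded operator on random fields of a given polynomial degree. This
operator is strongly continuous in the correlation length, down to length zero.
The theorem then follows from the continuity of a uniformly convergent series.
The Green's function may change sign, and three of the original hypotheses are
not needed.
\end{abstract}

\paragraph{keywords:} Random potential, Stratonovich integral, Duhamel series,
Gaussian integration by parts

\paragraph{AMS:} 35R60, 60H15, 60H07.

\section{Introduction}

This paper is about the Cauchy problem
\begin{equation}\label{eq:eps}
  \partial_t u_\eps+P(x,D)u_\eps=q_\eps u_\eps,\qquad
  u_\eps(0)=u_0,\qquad q_\eps(x)=\eps^{-d/2}q(x/\eps),
\end{equation}
on $\Rm^d$, for an elliptic operator $P$ of order $\m>d$ and $u_0\in L^2(\Rm^d)$.
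The potential $q$ is a measurable, centered, stationary Gaussian field whose
covariance $R(x)=\E\{q(0)q(x)\}$ is integrable. Bal \cite{Bal} showed that, as
$\eps\to0$, the solution converges in distribution to the solution of
\begin{equation}\label{eq:spde}
  \partial_t u+P(x,D)u=\sigma\,u\circ\dot W,\qquad u(0)=u_0,\qquad
  \sigma^2=\int_{\Rm^d}R(x)\,dx,
\end{equation}
with $\dot W$ a white noise in space and $\circ$ the Stratonovich product. Our
aim is a short proof of this theorem.

The operator $P$ enters only through the strongly continuous semigroup
$S_t=e^{-tP}$ on $L^2(\Rm^d)$ and its kernel $G_t(x,y)$. Fix $T>0$ and put
$\alpha=d/\m<1$. As in \cite{Bal}, $G$ is assumed continuous for $t>0$ and
symmetric in $(x,y)$, with
\begin{equation}\label{eq:G}
  \int|G_t(x,y)|\,dy\le K,\qquad \int G_t(x,y)^2\,dy\le K^2t^{-\alpha},
  \qquad x\in\Rm^d,\quad 0<t\le T.
\end{equation}
The model example is $P=(-\Delta)^{\m/2}$. Three further assumptions of
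\cite{Bal} will not be used: a modulus of continuity for $G$ in $L^1$, the
integrability of the convolution square root $\rho$ of $R$, and the
integrability of $u_0$. Equation \eqref{eq:spde} is understood in the mild form
\begin{equation}\label{eq:mild}
  u(t)=S_tu_0+\mH u(t),\qquad
  \mH u(t,x)=\sigma\int_0^t\!\!\int G_{t-s}(x,y)\,u(s,y)\circ dW(y)\,ds .
\end{equation}

Here is the idea. The $n$th Duhamel term for \eqref{eq:eps} is a time integral of
$S_{s_0}q_\eps S_{s_1}\cdots q_\eps S_{s_n}u_0$. Cut each inner semigroup in
half, so that this expression becomes a product of $n$ blocks $S_sq_\eps S_r$. A
block takes fields of degree $k-1$ in the noise to fields of degree $k$, and its
norm is at most $C\sqrt k\,(s^{-\alpha/2}+r^{-\alpha/2})$, uniformly in
$\eps\ge0$. The $n$ blocks thus cost $\sqrt{n!}$, while the time integral gains
$(n!)^{-(1-\alpha/2)}$. The gain is the larger of the two exactly when $d<\m$.

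Section \ref{sec:duhamel} proves this estimate and constructs $u$. Section
\ref{sec:uniq} deals with uniqueness, and section \ref{sec:conv} contains the
convergence result, Theorem \ref{thm:conv}. Theorems
\ref{thm:exist}--\ref{thm:conv} correspond to Theorems 1--4 of \cite{Bal}. We use
the definitions of that paper and none of its estimates. Like the statement of
\cite[Theorem 4]{Bal}, our result is qualitative: we do not bound the error by
the modulus of continuity of $G$, as the proof given there does.

\medskip

In \cite{Bal}, every mixed moment of two Duhamel terms is expanded over pairings.
The singular time factors of each pairing are shared between the two terms
according to its crossings, and the analysis is then repeated with five kinds of
covariance to control $u_\eps-u$. We know of no other proof for general $P$. When
$-P$ generates a Markov process, the Feynman--Kac formula is available; see
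\cite{PP} for $P=-\partial_x^2$ and more general potentials, and
\cite{HHNT,Song} for the limiting equation. This requires $G\ge0$, which fails
for $(-\Delta)^{\m/2}$ when $\m>2$, and so in every admissible case with $d\ge2$.
Probabilistic representations also underlie the Stratonovich expansions of
\cite{CH,GSW}. For $d\ge\m$ the limit is deterministic \cite{Bal2}; the review
\cite{BG} covers both regimes.

The ingredients of our estimate are known in other settings. It is a semigroup
version of the polaron bound of Frank and Schlein \cite[\S3.2]{FS}, in which a
singular annihilation operator is controlled by the square roots of the kinetic
energy and of the number operator. Estimates of this kind go back to Lieb and
Yamazaki \cite{LY}. Counting degrees to obtain $\sqrt{n!}$ is the classical
argument for analytic vectors of a free field \cite[\S X.7]{RS}. Malliavin
calculus was applied to random Schr\"odinger operators in \cite{DS}, and
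\cite{BDH} replaces diagrams in a Dyson series by the noncommutative Khintchine
inequality. Creation and annihilation operators with degree cutoffs also appear
in the recent study \cite{LC} of the Stratonovich wave equation.

\section{Stratonovich integrals and the Duhamel series}\label{sec:duhamel}

All functions are real. We write $\|\cdot\|_2$ and $\langle\cdot,\cdot\rangle$
for the norm and inner product of $L^2(\Rm^d)$, and $\|\cdot\|$ for the norm of
$L^2(\Rm^d\times\Omega)$. Deterministic operators act on random fields in the
variable $x$. Constants $C$ depend only on $K$, $T$, $\alpha$ and $\|R\|_{L^1}$.

Let $A$ be a Borel kernel with $|A|\le|G_s|$. By \eqref{eq:G}, Schur's test and
the Cauchy--Schwarz inequality, both $A$ and its transpose $A^*$ satisfy
\begin{equation}\label{eq:A}
  \|Af\|_2\le K\|f\|_2,\qquad \sup_x|Af(x)|\le Ks^{-\alpha/2}\|f\|_2 .
\end{equation}
Note also that the semigroup law
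$G_{s+r}(x,y)=\langle G_s(x,\cdot),G_r(\cdot,y)\rangle$ holds at every point,
including the diagonal. Indeed, $x\mapsto G_s(x,\cdot)$ is weakly continuous in
$L^2$, so the two sides, which agree almost everywhere, are separately continuous
in $x$ and $y$.

\paragraph{Iterated integrals.}
For $h\in L^2(\Rm^d)$, let $W(h)=\int h\,dW$ be the Wiener integral. The iterated
Stratonovich integral is defined on finite sums of tensor products by
\begin{equation}\label{eq:prod}
  \mI_n(h_1\otimes\cdots\otimes h_n)=W(h_1)\cdots W(h_n).
\end{equation}
Wick's formula reads $\E\{\mI_n(f)^2\}=\int f\otimes f\,d\mu_n$, where $\mu_n$ is
the sum, over all pairings of $\{1,\dots,2n\}$, of the measures
$\prod_{\{k,l\}}\delta(y_k-y_l)\,dy$. Following \cite{Bal}, one extends $\mI_n$
by continuity to the completion $\mB_n$ for the norm
$\|f\|_{\mB_n}^2=\int|f\otimes f|\,d\mu_n$. For a kernel $f(x;y_1,\dots,y_n)$,
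let $\tn f$ denote its norm in $L^2(\Rm^d;\mB_n)$. Then
\begin{equation}\label{eq:iso}
  \|\mI_n(f)\|\le\tn f,\qquad\text{with equality when } f\ge0 .
\end{equation}
All we shall need to know about $\mu_n$ is that it is a positive measure.

\paragraph{One block.}
A \emph{simple field} of degree at most $n$ is a finite sum
$F(x)=\sum_iX_if_i(x)$, where $f_i\in L^2(\Rm^d)$ and $X_i$ is a polynomial of
degree at most $n$ in finitely many variables $W(h)$. Let $E_n$ be the closure of
these fields in $L^2(\Rm^d\times\Omega)$.

The derivative of $X=p(W(h_1),\dots,W(h_N))$ is the random function
$DX=\sum_j\partial_jp\,h_j$. It obeys the product rule, and
\begin{equation}\label{eq:ibp}
  \E\{XW(h)\}=\E\langle DX,h\rangle,\qquad
  \E\|DX\|_2^2\le n\,\E\{X^2\}\quad\text{if }\deg X\le n .
\end{equation}
The identity is Gaussian integration by parts, and the inequality is read off the
expansion of $X$ in Hermite polynomials \cite[\S1.2]{Nua}.

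Take kernels with $|A|\le|G_s|$ and $|B|\le|G_r|$, and a bounded symmetric
operator $M$ on $L^2(\Rm^d)$. Define a linear map on simple fields by
\[
  Z(A,M,B)(Xf)(x)=X\,W\big(M[A(x,\cdot)\,Bf]\big).
\]
In words: apply $B$, multiply by the noise $M\dot W$, and apply $A$.

\begin{lemma}\label{lem:block}
Let $n\ge1$ and $0<s,r\le T$.

\noindent{\rm(a)} $Z(A,M,B)$ extends to an operator from $E_{n-1}$ to $E_n$ of
norm at most
\[
  K^2\|M\|_{\rm op}\,\sqrt n\,\big(s^{-\alpha/2}+r^{-\alpha/2}\big).
\]
{\rm(b)} If $A_j\to A$ and $B_j\to B$ pointwise, with $|A_j|\le|G_s|$ and
$|B_j|\le|G_r|$, and if $M_j\to M$ strongly, then $Z(A_j,M_j,B_j)\to Z(A,M,B)$
strongly on $E_{n-1}$.
\end{lemma}

\begin{proof}
Write $Z=Z(A,M,B)$. By \eqref{eq:G} and \eqref{eq:A}, the kernel
$\kappa(x,\cdot)=M[A(x,\cdot)Bf]$ is in $L^2(\Rm^{2d})$. For any kernel in that
space, H\"older's inequality gives
\begin{equation}\label{eq:holder}
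  \|X\,W(\kappa(x,\cdot))\|\le(3\,\E\{X^4\})^{1/4}\,\|\kappa\|_{L^2(\Rm^{2d})}.
\end{equation}
Approximating $\kappa$ by sums of products, we see that $ZF\in E_n$ whenever $F$
is simple of degree at most $n-1$.

(a) Let $\Phi$ be simple of degree at most $n$. For $F=\sum_iX_if_i$, put
$F_y=\sum_i(MDX_i)(y)\,f_i$, and define $\Phi_y$ likewise. Applying the
inequality in \eqref{eq:ibp} to $F(x)$ and integrating in $x$, we get
\begin{equation}\label{eq:number}
  \E\int\|F_y\|_2^2\,dy\le n\,\|M\|_{\rm op}^2\|F\|^2,
\end{equation}
and the same bound holds for $\Phi$. If $F=Xf$ and $\Phi=Yg$, then
$\langle ZF,\Phi\rangle=XY\,W(M[A^*g\,Bf])$. Integration by parts and the product
rule give
\begin{equation}\label{eq:key}
  \E\langle ZF,\Phi\rangle
  =\E\int\Big((A^*\Phi)(y)\,(BF_y)(y)+(A^*\Phi_y)(y)\,(BF)(y)\Big)\,dy,
\end{equation}
and by bilinearity this holds for all simple $F$ and $\Phi$. The second bound in
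\eqref{eq:A} yields
\[
  |(BF_y)(y)|\le Kr^{-\alpha/2}\|F_y\|_2,\qquad
  |(A^*\Phi_y)(y)|\le Ks^{-\alpha/2}\|\Phi_y\|_2,
\]
and the first yields $\|A^*\Phi\|\le K\|\Phi\|$ and $\|BF\|\le K\|F\|$. By the
Cauchy--Schwarz inequality and \eqref{eq:number},
\[
  |\E\langle ZF,\Phi\rangle|\le K^2\|M\|_{\rm op}\sqrt n\,
  \big(r^{-\alpha/2}+s^{-\alpha/2}\big)\|F\|\,\|\Phi\| .
\]
Taking the supremum over $\Phi$ proves (a).

(b) The operators are uniformly bounded by (a), so it is enough to consider
$F=Xf$. Dominated convergence gives $A_j(x,y)B_jf(y)\to A(x,y)Bf(y)$, first
pointwise and then in $L^2(\Rm^{2d})$. Convergence in $L^2(\Rm^{2d})$ persists
when $M_j$ and $M$ are applied in the variable $y$, and \eqref{eq:holder}
concludes the proof.
\end{proof}

\paragraph{A chain of blocks.}
Let $\Delta_n(t)$ be the set of $\bs=(s_0,\dots,s_n)$ with positive entries of
sum $t$, with the measure $d\bs=ds_1\cdots ds_n$. Put $r_0=s_0$, $r_n=s_n$, and
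$r_k=s_k/2$ for $0<k<n$. Given a Borel family of kernels $|A_s|\le|G_s|$, an
operator $M$ as above with $\|M\|_{\rm op}^2\le\|R\|_{L^1}$, and
$\psi\in L^2(\Rm^d)=E_0$, define
\begin{equation}\label{eq:chain}
  U_n[A,M,\psi](\bs)=Z(A_{r_0},M,A_{r_1})\,Z(A_{r_1},M,A_{r_2})\cdots
  Z(A_{r_{n-1}},M,A_{r_n})\,\psi .
\end{equation}

\begin{lemma}\label{lem:chain}
For $n\ge1$, $t\le T$ and $\bs\in\Delta_n(t)$, the chain $U_n=U_n[A,M,\psi]$
satisfies
\begin{equation}\label{eq:U}
  \|U_n(\bs)\|\le C^n\sqrt{n!}\;w_n(\bs)\,\|\psi\|_2,\qquad
  w_n(\bs)=\prod_{k=1}^n\big(s_{k-1}^{-\alpha/2}+s_k^{-\alpha/2}\big).
\end{equation}
The weight $w_n$ is integrable on $\Delta_n(t)$, and there is a summable sequence
$b_n=C^n(n!)^{-(1-\alpha)/2}$ such that
\begin{equation}\label{eq:b}
  \int_{\Delta_n(t)}\|U_n(\bs)\|\,d\bs\le b_n\|\psi\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
The blocks in \eqref{eq:chain} map $E_0\to E_1\to\cdots\to E_n$, so Lemma
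\ref{lem:block}(a) gives \eqref{eq:U}. The weight $w_n$ is a sum of $2^n$
monomials $\prod_ks_k^{-a_k}$ with $0\le a_k\le\alpha$ and
$\sum_ka_k=n\alpha/2$. With $\beta=1-\alpha/2$, Dirichlet's integral is
\[
  \int_{\Delta_n(t)}\prod_{k=0}^ns_k^{-a_k}\,d\bs
  =\frac{t^{\beta n}\prod_{k=0}^n\Gamma(1-a_k)}{\Gamma(1+\beta n)}
  \le\frac{C^n}{(n!)^\beta},
\]
the last step by Stirling's formula. Since $\beta-\frac12=\frac{1-\alpha}2>0$,
this proves \eqref{eq:b}.
\end{proof}

\paragraph{The limiting solution.}
In \cite{Bal}, the operator $\mH$ acts term by term on series
$\sum_n\mI_n(g_n)$, replacing each kernel $g_n$ by
\[
  (\mH g_n)(t,x;y_0,\dots,y_n)
  =\sigma\int_0^tG_{t-s}(x,y_0)\,g_n(s,y_0;y_1,\dots,y_n)\,ds .
\]
The Duhamel series is $u=\sum_{n\ge0}u^{(n)}$, where $u^{(n)}=\mI_n(f_n)$,
$f_0(t)=S_tu_0$ and $f_{n+1}=\mH f_n$. Explicitly,
\[
  f_n(t,x;y)=\sigma^n\int_{\Delta_n(t)}G_{s_0}(x,y_1)
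  \prod_{k=1}^{n-1}G_{s_k}(y_k,y_{k+1})\;S_{s_n}u_0(y_n)\,d\bs .
\]
We now check that these iterated integrals exist and are given by our chains.

\begin{theorem}\label{thm:exist}
For $n\ge1$ and $t\le T$, the kernel $f_n(t)$ belongs to $L^2(\Rm^d;\mB_n)$, with
$\tn{f_n(t)}\le b_n\|u_0\|_2$, and
\begin{equation}\label{eq:ident}
  u^{(n)}(t)=\int_{\Delta_n(t)}U_n[G,\sigma I,u_0](\bs)\,d\bs .
\end{equation}
The series $u$ converges in $L^2(\Rm^d\times\Omega)$, uniformly on $[0,T]$, and
solves \eqref{eq:mild}.
\end{theorem}

\begin{proof}
Fix $n$ and $t$. For a family $A$ as above, write
$A_s^2(y,y')=\int A_s(y,z)A_s(z,y')\,dz$ and
\[
  f[A,\psi](x;y)=\sigma^n\int_{\Delta_n(t)}A_{s_0}(x,y_1)
  \prod_{k=1}^{n-1}A_{s_k/2}^2(y_k,y_{k+1})\;A_{s_n}\psi(y_n)\,d\bs .
\]
By the semigroup law, $f[G,u_0]=f_n(t)$.

Suppose that $A$ is a step function of $(s,x,y)$, that is, a finite linear
combination of indicators of bounded boxes. Then $f[A,\psi]$ is a finite sum of
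tensor products, and each block is a finite matrix of Wiener integrals.
Multiplying out these matrices and using the definition \eqref{eq:prod}, we get
\begin{equation}\label{eq:step}
  \mI_n(f[A,\psi])=\int_{\Delta_n(t)}U_n[A,\sigma I,\psi](\bs)\,d\bs .
\end{equation}

Since $G$ is continuous, there are step functions $A^j$ with $|A^j|\le|G|$ and
$A^j\to G$ everywhere: on each dyadic cube of side $2^{-j}$ inside
$[1/j,j]\times[-j,j]^{2d}$, take a value of $G$ of least modulus on the closed
cube. The kernel $f[|A^j|,|u_0|]$ is nonnegative, so \eqref{eq:iso},
\eqref{eq:step} and \eqref{eq:b} bound its norm by $b_n\|u_0\|_2$. By Fatou's
lemma, $\bar f=f[|G|,|u_0|]$ satisfies $\tn{\bar f}\le b_n\|u_0\|_2$.

The kernels $f[A^j,u_0]$ are dominated by $\bar f$ and converge to $f_n(t)$
wherever $\bar f$ is finite. By dominated convergence they converge in the norm
$\tn\cdot$, which proves the first assertion. Now let $j\to\infty$ in
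\eqref{eq:step} with $A=A^j$ and $\psi=u_0$. The right side converges by Lemma
\ref{lem:block}(b) and the bound \eqref{eq:U}, and we obtain \eqref{eq:ident}.

Finally, $\sum_nb_n<\infty$ gives the uniform convergence of the series, and
$\mH f_n=f_{n+1}$ gives $\mH u=u-S_tu_0$.
\end{proof}

\section{Uniqueness of the limiting solution}\label{sec:uniq}

Uniqueness is meant in the sense of \cite{Bal}, where \eqref{eq:mild} is an
equation for series $v=\sum_n\mI_n(g_n)$ and may be iterated. Let $g_{m,p}$ be
the $m$th Wiener--It\^o chaos kernel of $\sum_n\mI_{n+p}(|\mH^pg_n|)$. The class
$\mM$ consists of the series for which
\[
  \sup_{m,p\ge0}\ \sup_{t\le T}\ c_p\,\|g_{m,p}(t)\|_{L^2}^2<\infty
  \qquad\text{for some positive sequence }c_p\uparrow\infty .
\]
This class is designed to make the iterates $\mH^pv$ vanish in the limit, so the
only point that requires an estimate is that it contains $u$.

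\begin{theorem}\label{thm:uniq}
The series $u$ is the unique solution of \eqref{eq:mild} in $\mM$.
\end{theorem}

\begin{proof}
For $v=u$ we have $\mH^pf_n=f_{n+p}$. By orthogonality of the chaoses,
\eqref{eq:iso} and Theorem \ref{thm:exist},
\[
  \|g_{m,p}(t)\|_{L^2}\le\sum_{n\ge p}\|\mI_n(|f_n(t)|)\|
  \le\|u_0\|_2\sum_{n\ge p}b_n,
\]
where we set $b_0=1+K$. Thus $u\in\mM$, with $c_p=(\sum_{n\ge p}b_n)^{-2}$.

The rest of the argument is that of \cite{Bal}. A solution $v\in\mM$ satisfies
$v=\sum_{n<p}u^{(n)}+\mH^pv$ for every $p$. The chaos kernels of a Stratonovich
integral are positive multiples of partial traces of its symmetrized kernel
\cite{HM}. Those of $\mH^pv$ are therefore bounded in modulus by $g_{m,p}$, and
tend to $0$ as $p\to\infty$. Hence $v$ and $u$ have the same chaos expansion.
\end{proof}

\section{Passage to the limit}\label{sec:conv}

The Duhamel series for \eqref{eq:eps} is $u_\eps=\sum_{n\ge0}u_\eps^{(n)}$, with
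$u_\eps^{(0)}(t)=S_tu_0$ and
\[
  u_\eps^{(n+1)}=\mH_\eps u_\eps^{(n)},\qquad
  \mH_\eps F(t)=\int_0^tS_{t-s}\big(q_\eps F(s)\big)\,ds .
\]
In other words,
\begin{equation}\label{eq:uneps}
  u_\eps^{(n)}(t)=\int_{\Delta_n(t)}S_{s_0}q_\eps S_{s_1}\cdots
  q_\eps S_{s_n}u_0\,d\bs .
\end{equation}
These integrals converge absolutely for almost every $(x,\omega)$, because
$\E\prod_k|q_\eps(y_k)|\le\E|q_\eps(0)|^n$. Their joint law depends only on the
law of $q_\eps$.

\paragraph{Coupling with the white noise.}
Let $\hat\rho(\xi)=(\int R(x)e^{-ix\cdot\xi}dx)^{1/2}$. By Bochner's theorem and
the integrability of $R$, this function is real, even, continuous and square
integrable, with $\hat\rho^2\le\|R\|_{L^1}$ and $\hat\rho(0)=\sigma$. For
$\eps\ge0$, let $M_\eps$ be the Fourier multiplier with symbol
$\hat\rho(\eps\xi)$. By Plancherel's theorem,
\begin{equation}\label{eq:M}
  \|M_\eps\|_{\rm op}^2\le\|R\|_{L^1},\qquad M_0=\sigma I,\qquad
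  \eps\mapsto M_\eps\ \text{ is strongly continuous}.
\end{equation}
For $\eps>0$, $M_\eps$ is convolution with $\rho_\eps=\eps^{-d}\rho(\cdot/\eps)$,
where $\rho\in L^2$ and $\rho*\rho=R$. The Gaussian field
\[
  \tilde q_\eps(x)=\int\rho_\eps(x-y)\,dW(y)
\]
has covariance $\eps^{-d}R(\cdot/\eps)$, and so has the law of $q_\eps$. This is
the coupling used in the proof of \cite[Theorem 4]{Bal}. A tilde marks objects
built from $\tilde q_\eps$ instead of $q_\eps$.

\begin{theorem}\label{thm:eps}
For $\eps>0$ and $n\ge1$,
\begin{equation}\label{eq:identeps}
  \tilde u_\eps^{(n)}(t)=\int_{\Delta_n(t)}U_n[G,M_\eps,u_0](\bs)\,d\bs .
\end{equation}
The series $u_\eps$ converges in $L^2(\Rm^d\times\Omega)$, uniformly in $t\le T$
and $\eps>0$, and solves $u_\eps(t)=S_tu_0+\mH_\eps u_\eps(t)$.
\end{theorem}

\begin{proof}
For $h\in L^1\cap L^2$ we have $\int h\,\tilde q_\eps\,dx=W(M_\eps h)$. Taking
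$h=G_s(x,\cdot)S_rf$ shows that
\[
  Z(G_s,M_\eps,G_r)F=S_s(\tilde q_\eps S_rF)
\]
for simple $F$. Multiplication by $\tilde q_\eps$ is continuous from
$L^2(\Rm^d\times\Omega)$ to $L^2(\Rm^d;L^1(\Omega))$, and $S_s$ is bounded on the
latter space. The identity therefore extends to every $E_n$, and \eqref{eq:uneps}
becomes \eqref{eq:identeps}. By \eqref{eq:b},
$\|u_\eps^{(n)}(t)\|=\|\tilde u_\eps^{(n)}(t)\|\le b_n\|u_0\|_2$, so the series
converges uniformly. The same continuity of multiplication allows us to apply
$\mH_\eps$ to it term by term.
\end{proof}

\paragraph{The main theorem.}
Formulas \eqref{eq:ident} and \eqref{eq:identeps} are now one formula, valid for
all $\eps\ge0$. It remains to observe that it is continuous in $\eps$.

\begin{theorem}\label{thm:conv}
Assume \eqref{eq:G} with $\alpha<1$, $R\in L^1(\Rm^d)$ and $u_0\in L^2(\Rm^d)$.
Then
\[
  \lim_{\eps\to0}\ \sup_{0\le t\le T}\
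  \|\tilde u_\eps(t)-u(t)\|_{L^2(\Rm^d\times\Omega)}=0 .
\]
In particular, $u_\eps(t)$ converges to $u(t)$ in distribution in $L^2(\Rm^d)$,
jointly for any finite set of times.
\end{theorem}

\begin{proof}
For $n\ge1$ and $(\eps,t)\in[0,1]\times[0,T]$, write
$U_n(\eps,\bs)=U_n[G,M_\eps,u_0](\bs)$ and
\[
  V_n(\eps,t)=\int_{\Delta_n(t)}U_n(\eps,\bs)\,d\bs
  =t^n\int_{\Delta_n(1)}U_n(\eps,t\bs)\,d\bs,\qquad V_n(\eps,0)=0 .
\]
This equals $\tilde u_\eps^{(n)}(t)$ for $\eps>0$ and $u^{(n)}(t)$ for $\eps=0$.

For $s,r>\eta>0$, the semigroup law gives
\begin{equation}\label{eq:factor}
  Z(G_s,M_\eps,G_r)=S_{s-\eta}\,Z(G_\eta,M_\eps,G_\eta)\,S_{r-\eta},
\end{equation}
first on simple fields and then by density. By \eqref{eq:M} and Lemma
\ref{lem:block}(b), each block is thus strongly continuous in $(\eps,s,r)$. Hence
$U_n(\eps,\bs)$ is continuous wherever all $s_k$ are positive. By \eqref{eq:U}
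and the homogeneity of $w_n$,
\[
  t^n\|U_n(\eps,t\bs)\|\le C^n\sqrt{n!}\;t^{n(1-\alpha/2)}\,w_n(\bs)\,\|u_0\|_2 .
\]
Dominated convergence shows that $V_n$ is continuous on $[0,1]\times[0,T]$.

Since $\|V_n\|\le b_n\|u_0\|_2$, the sum $\sum_{n\ge1}V_n$ is continuous on this
compact set, and hence uniformly continuous. The term $n=0$ does not depend on
$\eps$, so the limit follows. The last assertion holds because $u_\eps$ and
$\tilde u_\eps$ have the same law.
\end{proof}

\paragraph{Three complements.}
The same argument answers three related questions.

\emph{The product as a limit of ordinary products.} Put $M_\eps$ in the leftmost
block of \eqref{eq:chain} and $\sigma I$ in the others. The time integral of this
chain is $\tilde\mH_\eps u^{(n-1)}$, and the proof of Theorem \ref{thm:conv}
gives $\tilde\mH_\eps u\to u-S_tu_0$. Thus $u$ also solves \eqref{eq:mild} when
the Stratonovich integral is defined by mollifying the noise, as in \cite{CH}.

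\emph{Convergence at a point.} By \eqref{eq:A},
$\sup_x\|S_sF(x)\|_{L^2(\Omega)}\le Ks^{-\alpha/2}\|F\|$. Splitting $S_{s_0/2}$
off the left of the chain, we may use this norm at the cost of a factor
$Cs_0^{-\alpha/2}$ in \eqref{eq:U}. The variable $s_0$ occurs in only one factor
of $w_n$, so all exponents $a_k$ remain at most $\alpha$. The resulting power of
$t$ is $\beta n-\alpha/2\ge1-\alpha>0$, and the series is still summable. Hence
$\tilde u_\eps(t,x)-u(t,x)\to0$ in $L^2(\Omega)$, uniformly in $x\in\Rm^d$ and
$0<t\le T$.

\emph{Integrable data.} If $u_0$ is only in $L^1(\Rm^d)$, then
$\|S_su_0\|_2\le Ks^{-\alpha/2}\|u_0\|_{L^1}$ by \eqref{eq:G}, and likewise for
any kernel dominated by $|G_s|$. Cutting the last kernel of the chain in half
costs a factor $Cs_n^{-\alpha/2}$, which is handled in the same way. The terms
with $n\ge1$ are then still summable in $L^2(\Rm^d;\mB_n)$, uniformly in time,
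and only the free term $S_tu_0$ needs the weight $t^{\alpha/2}$, as in
\cite[Theorem 1]{Bal}.

\end{document}
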